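# Exponential Localization of Gauge Fields in the Linear Dilaton Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider compact $U(1)$ lattice gauge theory in five dimensions, with the Wilson action and couplings that depend on the fifth coordinate, as they do in the linear dilaton (clockwork) background. Simulations indicate that this theory has a layer phase. We prove that the photon is exponentially localized in that phase. If the transverse coupling $\beta_T$ is small and each layer is at weak or at strong coupling, the correlation of any two charge-conjugation-odd observables loses a factor $C\beta_T^4$ at every step along the fifth direction. The bound is uniform in the volume, the number of layers and the size of the observables. It holds although every weakly coupled layer carries a massless photon. The power four is optimal, so the layers never decouple exactly. The proof is non-perturbative and includes the monopoles.

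## 1 Introduction

The clockwork mechanism produces exponentially small couplings from a chain of nearest-neighbour interactions [1]. Its continuum version is a five-dimensional theory in a linear dilaton background, bounded by two branes. It is natural to ask whether a gauge field in this background can be bound to a four-dimensional slice.

Binding a massless gauge field requires confinement in the transverse direction [2]. On the lattice this is the idea behind the layer phase of Fu and Nielsen [3], which has a Coulomb force along four-dimensional layers and a confining force across them. The phase has been studied by mean-field and Monte Carlo methods [3–7], and related "floating" phases are discussed in [8]. Farakos, Kehagias and Koutsoumbas [9] simulated the couplings induced by the linear dilaton. From plaquettes and helicity moduli on a $10^4\times16$ lattice they found evidence for a layer phase, which they interpreted as a decoupling of the layers.

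The usual Wilson loop criteria are accessible to known methods. A small transverse coupling gives an area law across the layers by the argument of [10]. Ginibre's inequality [11] transfers the four-dimensional perimeter law [12, 13] to a layer. These facts show that *charges* cannot leave a layer, but they do not show that the *photon* stays in it. Integrating out the transverse links generates a term $\beta_T^4\cos(F_n-F_{n+1})$ between the field strengths of adjacent layers. This is a marginal kinetic mixing of massless fields. Their correlations are not summable, so ordinary cluster expansions do not control it. The recent mass gap theorem for anisotropic Yang–Mills theory [14] concerns layers that are two-dimensional and massive. We know of no decay estimate across the massless layers of the present model.

Here we prove such an estimate, with the optimal power of $\beta_T$, for all observables that are odd under charge conjugation. These include the field strength at every wavelength and the imaginary part of every Wilson loop.

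We write the theory as a positive mixture of even, uniformly log-concave measures. An odd observable has mean zero in each of them, so nothing needs to be known about the weights of the mixture. This principle is used for gradient fields by Biskup and Spohn [15] and by Buchholz, Cotar and Schweiger [16], who decompose the potential bond by bond. Monopole loops of unbounded size cannot be treated in that way, and handling them is our main task. We group them into multiscale clusters of the type introduced by Fröhlich and Spencer [17] (see also [18]).

## 2 $U(1)$ Gauge Fields on the Clockwork Background

In the coordinates of [9], the Euclidean Maxwell action in the linear dilaton background is

$$
S=\int d^4x\,dx_T\left[\frac1{4g_5^2}F_{\mu\nu}F_{\mu\nu}+\frac{(1+\gamma kx_T)^2}{2g_5^2}F_{\mu T}F_{\mu T}\right].
$$

Here $k$ sets the slope of the dilaton and $\gamma$ is fixed by its coupling to the gauge field.

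We write $\beta_n$ for the lattice coupling in layer $n$. We write $\kappa_n$ for the transverse coupling $\beta_T$ in the *slab* between layers $n$ and $n+1$, located at $x_{T,n}$. With spacings $a_s$ and $a_T$, the action above gives

$$
\beta_n=\frac{a_T}{g_5^2},\qquad \kappa_n=\frac{a_s^2}{a_Tg_5^2}\,(1+\gamma kx_{T,n})^2. \tag{1}
$$

The simulations of [9] use instead

$$
\kappa_n=\beta_T,\qquad \beta_n=\frac{\beta_T}{(1+\gamma|n|)^2}. \tag{2}
$$

We allow an arbitrary dependence on $n$.

## 3 Lattice formulation

Each layer is the box $\Lambda=\{0,\dots,L\}^4$ with free boundary conditions. The index $n$ runs over a finite interval or a circle. With link angles $\theta_n$ in the layers and transverse link angles $\varphi_n$, the weight is

$$
\exp\Big\{\sum_{n,p}\beta_n\cos(d\theta_n)_p+\sum_{n,e}\kappa_n\cos(\theta_n-\theta_{n+1}+d\varphi_n)_e\Big\}. \tag{3}
$$

We assume throughout that

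$$
0\le\kappa_n\le\kappa_*,\qquad \beta_n\in[0,\beta_s]\cup[\beta_w,\infty)\qquad\text{for all }n. \tag{4}
$$

We fix, in this order, a small $\delta\le1/300$, a large $M$, a small $r$, and then $\beta_w,\beta_s,\kappa_*$. Unless stated otherwise, $C$ and $c$ are independent of these choices, of the lattice and of the couplings.

The symbol $\|\cdot\|$ denotes the $\ell^2$ or operator norm, and $|\cdot|$ acts entry by entry on vectors and matrices. Distances are in the sup norm. On forms, $\Delta=dd^*+d^*d$. The operator $P$ projects orthogonally on the exact 2-forms, and $P^\perp=1-P$.

We use two standard theorems.

- **Kotecký–Preiss [19].** Suppose polymer weights satisfy $\sum_{\sigma'\not\sim\sigma}|\zeta(\sigma')|e^{|\sigma'|}\le|\sigma|$ for all $\sigma$, the sum being over polymers incompatible with $\sigma$. Then the partition function of every subfamily is nonzero and its cluster expansion converges.
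- **Brascamp–Lieb [20].** If $\operatorname{Hess}\mathcal V\ge c_0>0$, the measure $e^{-\mathcal V}$, its marginals and its conditional measures satisfy $\operatorname{Var}f\le c_0^{-1}\langle\|\nabla f\|^2\rangle$.

### 3.1 The slabs

**Lemma 1.** *Let $u_e(\alpha,\xi_e)$ be periodic, analytic, and bounded by a small $\varepsilon$ when all imaginary parts are at most one. For any set $O$ of links,*

$$
\log\int d\varphi\prod_{e\in O}\big(1+u_e(\theta_e+d\varphi_e,\xi_e)\big)=\sum_{X\subset O\ \mathrm{connected}}W_X(\theta,\xi).
$$

*Each $W_X$ is gauge invariant, independent of $O$, and depends only on the variables on $X$. It is bounded by $(C\varepsilon)^{|X|}$, together with its first two derivatives. If the $u_e$ have mean zero in $\alpha$, then $W_X=0$ for $|X|\le3$.*

*Proof.* Expand the product into connected sets of links, apply [19], and collect the clusters with union $X$. Cauchy's estimate bounds the derivatives. In the mean-zero case the integral over any tree vanishes. ∎

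We split the transverse Boltzmann factor as a convolution on the circle:

$$
e^{\kappa\cos}=I_0(\kappa)\,K*J_\kappa*K,\qquad K(\alpha)=\sum_{j}r^{|j|}e^{ij\alpha},\qquad J_\kappa(\alpha)=\sum_j\frac{I_j(\kappa)}{I_0(\kappa)\,r^{2|j|}}e^{ij\alpha}.
$$

Both kernels are positive, and $J_\kappa=1+O(\kappa/r^2)$. The two convolution variables give each layer auxiliary link angles $\xi_n=(\xi_n^+,\xi_n^-)$. After integrating over $\varphi$ and $\theta$, their weight is

$$
\prod_nZ_{\beta_n}(\xi_n)\,e^{\mathcal W_n(\xi_n^+-\xi_{n+1}^-)}, \tag{5}
$$

where

$$
Z_\beta(\xi)=\int d\theta\;e^{\beta\sum_p\cos(d\theta)_p}\prod_eK(\theta_e-\xi_e^+)K(\theta_e-\xi_e^-).
$$

At an end of the stack, the unused $\xi$ is coupled to no slab. Given all the $\xi$'s, the $\theta_n$ are independent, and the law of $\theta_n$ involves only $\xi_n$. The functions $\mathcal W_n$ are even, and Lemma 1 gives

$$
\|\operatorname{Hess}\mathcal W_n\|\le C(\kappa_n/r^2)^4. \tag{6}
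$$

### 3.2 The plaquettes

**Lemma 2.** *For large $\beta$ there are a spacing $\eta$ with $2\pi/\eta$ an odd integer, positive even $2\pi$-periodic weights $z(b)$ on $\eta\mathbb Z$, and a smooth even periodic function $v$ such that*

$$
e^{\beta\cos F}=e^{v(F)}\sum_{b\in\eta\mathbb Z}z(b)\,e^{-\beta(F+b)^2/2},\qquad |v''|\le\delta\beta .
$$

*Moreover $z(0)=1$ and $z(b)\le\exp(-\beta b^2/12-A_\beta|b|/\eta)$ for $|b|<\pi$, where $A_\beta\to\infty$ as $\beta\to\infty$.*

*Proof.* Take $\eta\sim\beta^{-3/4}$ and $\lambda=\beta\eta$. Choose a smooth even periodic $\varrho$ of mean one with $|\varrho-(1-\cos)|\le\delta/2$. We require it to vanish on a small interval $[-a,a]$ and to be positive on the rest of the period. Define $F_i$ by $\int_0^{F_i}\varrho=(i-\tfrac12)\eta$, and put

$$
\Pi(F)=\prod_{i\ge1}\big(1+e^{\lambda(F-F_i)}\big)\big(1+e^{-\lambda(F+F_i)}\big)=\sum_{j\in\mathbb Z}c_je^{\lambda jF}.
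$$

Then $c_j=c_{-j}>0$ and $c_0\ge1$. Summation by parts gives

$$
(\log\Pi)''=\sum_{i\in\mathbb Z}\frac{\lambda^2}{4\cosh^2(\lambda(F-F_i)/2)}=\beta\varrho(F)+O_\delta(\beta/\lambda+\lambda^2).
$$

This function is periodic, with mean exactly $\beta$. Hence the even function $\Pi e^{-\beta F^2/2}$ is periodic. Set

$$
v=\beta\cos F+\tfrac12\beta F^2-\log(\Pi/c_0),\qquad z(j\eta)=(c_j/c_0)\,e^{\beta j^2\eta^2/2}.
$$

The identity and the bound on $v''$ follow. The weights are periodic by uniqueness of Laurent coefficients.

For every $F$ we have $z(b)\le\Pi(F)e^{-\beta bF+\beta b^2/2}$. Also $\Pi(0)\le\Pi(a/2)\le2$ for large $\beta$. Let $0<b<\pi$. Taking $F=b$ gives

$$
z(b)\le2e^{-\beta(1-\cos b)+\delta\beta b^2/2}\le2e^{-\beta b^2/6}.
$$

For $b\le a/2$, taking $F=a/2$ gives $z(b)\le2e^{-\beta ab/4}$. So $z(b)\le2e^{-\beta ab/12}$ in all cases. The geometric mean of this bound and the displayed one proves the claim, with $A_\beta=a\lambda/24-1$. ∎

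## 4 Results

### 4.1 Observables

A real observable is *odd* if it changes sign when all link angles do. It *lives on* a set $I$ of layers if it depends only on links with both ends in those layers. With $\|f\|_2^2=\langle f^2\rangle$, define

$$
\rho(I)=\sup\frac{|\langle fg\rangle|}{\|f\|_2\,\|g\|_2},
$$

where $f$ and $g$ are odd and live on $I$ and on its complement, respectively.

For a 2-form $h$, the smeared field strength is $F_n(h)=\sum_ph_p\sin(d\theta_n)_p$. Let $Z(th)$ be the partition function with $d\theta_n$ replaced by $d\theta_n+th$ in the plaquette terms of layer $n$. The helicity modulus [21] is

$$
\Upsilon_n(h)=-\partial_t^2\log Z(th)\big|_{t=0}=\beta_n\sum_ph_p^2\langle\cos(d\theta_n)_p\rangle-\beta_n^2\langle F_n(h)^2\rangle. \tag{7}
$$

The character expansion has nonnegative coefficients, so $Z(th)\le Z(0)$. Hence $\Upsilon_n\ge0$ and $\langle F_n(h)^2\rangle\le\|h\|^2/\beta_n$.

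### 4.2 Localization

**Theorem 1.** *There are absolute positive constants $\kappa_*,\beta_s,\beta_w,C_*,c_*$ such that, under (4), the following hold for every $L$ and every number of layers.*

*(a) For every set $I$ of layers,*

$$
\rho(I)\le C_*\max\{\kappa_n^4:\ \text{slab }n\text{ joins }I\text{ to its complement}\}.
$$

*(b) On an interval, let $f$ and $g$ be odd and live on the layers $\le n$ and $\ge n'$, with $n<n'$. Then*

$$
|\langle fg\rangle|\le\|f\|_2\,\|g\|_2\prod_{j=n}^{n'-1}C_*\kappa_j^4 .
$$

*On a circle, each unit of transverse distance between $f$ and $g$ gives a factor $C_*\max_j\kappa_j^4$.*

*(c) On an interval, if $\beta_n,\beta_{n+1}\ge\beta_w$, then*

$$
\rho(\{j\le n\})\ge \frac{c_*\kappa_n^4}{\sqrt{\beta_n\beta_{n+1}}}.
$$

In particular, the photon propagator between two layers of an interval obeys, for all $h$ and $h'$,

$$
|\langle F_n(h)F_{n'}(h')\rangle|\le\frac{\|h\|\,\|h'\|}{\sqrt{\beta_n\beta_{n'}}}\prod_{j=n}^{n'-1}C_*\kappa_j^4. \tag{8}
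$$

The next statement is what one expects from the four-dimensional theory. We include it to confirm that Theorem 1 concerns massless layers. Let $h_x$ denote the translates of $h$, and let $\operatorname{Av}$ be the average over those supported in the interior of $\Lambda$.

**Theorem 2.** *Assume (4) and $\beta_n\ge\beta_w$. Let $h$ be $d$ of a finitely supported 1-form or $d^*$ of a finitely supported 3-form. Then, uniformly in the other couplings and the number of layers,*

$$
\limsup_{L\to\infty}\operatorname{Av}\Big|\beta_n\langle F_n(h_x)^2\rangle-\|Ph_x\|^2\Big|\le\tfrac1{10}\|h\|^2 .
$$

The Maxwell covariance is $P/\beta_n$. A wave polarized in the 12-plane is exact if its momentum is along direction 1, and coexact if it is along direction 3. By Theorem 2, the averaged propagator therefore cannot be continuous at zero momentum. So the correlations within the layer are not summable.

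### 4.3 A single layer

**Proposition 3.** *For $\beta\ge\beta_w$,*

$$
Z_\beta(\xi)=\sum_\omega c_\omega\int_{\operatorname{im}d}dy\;\exp\Big(-\tfrac12\|y\|^2+G_\omega(y,\xi)\Big),
$$

*where $c_\omega\ge0$, and each $G_\omega$ is an even $C^2$ function with $\|\operatorname{Hess}G_\omega\|\le5\delta$.*

The proof has six steps.

**Step 1: Defects.** Put $\varepsilon=\sqrt r$ and write

$$
K(\theta_e-\xi_e^+)K(\theta_e-\xi_e^-)=(1-\varepsilon)+\varepsilon(1+u_e),\qquad u_e=O(\varepsilon).
$$

Let $O$ be the set of links on which the second term is chosen. Average over gauge transformations of $\theta$ and apply Lemma 1.

Next apply Lemma 2. Write each shift as $2\pi m+b$, with $m$ an integer and $|b|<\pi$, and let $q=dm$ be the monopole current. The sum over all $m$ with a given $q$ unfolds $d\theta$ into a real exact form $F$. Up to a constant,

$$
Z_\beta=\sum_{q,b,O}z(q,b,O)\int_{\operatorname{im}d}dF\,\exp\Big(-\frac\beta2\|F+2\pi m+b\|^2+\sum_pv(F_p)+\sum_{X\subset O}W_X\Big). \tag{9}
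$$

Here $m$ is any one solution of $dm=q$, and $z(q,b,O)=(\varepsilon/(1-\varepsilon))^{|O|}\prod_pz(b_p)$.

An axial gauge in the bounding box of $X$ turns $W_X$ into an even periodic function of $\xi$ and of the plaquette angles in that box. We use this expression for all real 2-forms, and take $y=\sqrt\beta F$ as the variable.

Let $1_X$ be the indicator vector of the variables on which $W_X$ depends. With $\mu_X=(C\varepsilon)^{|X|}$,

$$
|W_X|\le\mu_X,\qquad|\nabla W_X|\le\mu_X1_X,\qquad|\operatorname{Hess}W_X|\le\mu_X1_X\otimes1_X .
$$

For small $r$,

$$
\sum_{X\subset O}\mu_X\le\delta|O|,\qquad \|D_W\|\le\delta,\qquad\text{where }D_W=\sum_{\text{all }X}\mu_X1_X\otimes1_X. \tag{10}
$$

**Step 2: Clusters.** The *core* of $(q,b,O)$ is the set of vertices of the cubes with $q\ne0$, the plaquettes with $b\ne0$, and the links in $O$. A set of $s$ vertices has *level* $\ell=\lceil50\sqrt s\,\rceil$. Two sets of levels $\ell,\ell'$ are *compatible* if their distance exceeds $M^{\min(\ell,\ell')}$.

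Consider the partitions of a core into pairwise compatible parts. The common refinement of two such partitions is again one, so there is a finest. Its parts are *indecomposable*, meaning that they have no nontrivial partition of this kind. Conversely, a compatible family of indecomposable sets is the finest partition of its union.

A *cluster* $\sigma$ is a configuration $(q,b,O)$ with indecomposable core, taken up to $(q,b)\to(-q,-b)$. Let $|\sigma|$ be the size of its core and $z_\sigma$ its weight. If $q=b=0$ we include a factor $\frac12$ in $z_\sigma$. Since $q$ is closed on each part separately, (9) is a sum over compatible families of clusters and over a sign $t_\sigma=\pm1$ for each.

An indecomposable set of size $s$ can be built from single points by repeatedly merging two incompatible parts. This gives a spanning tree. A merger whose smaller part has size $s'\le s/2$ contributes an edge of length at most $M^{\lceil50\sqrt{s'}\rceil}$. Hence

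$$
\operatorname{diam}\le sM^{50\sqrt{s/2}+1}\le M^{3\ell/4}. \tag{11}
$$

Charge $1/\sqrt{s'}$ to each point of the smaller part. The successive values of $s'$ seen by one point at least double, so $\sum\sqrt{s'}\le4s$. The product of the edge lengths is thus at most $M^{204s}$. There are at most $4^s$ rooted plane trees, and $\sum_{x\in\mathbb Z^4\setminus0}|x|^{-5}<\infty$. It follows that at most $(CM^{1020})^s$ indecomposable sets of size $s$ contain a given vertex.

**Step 3: The field of a cluster.** Fix a vertex $x_\sigma$ in the core of a cluster of level $\ell$. There is an integer $m$ with $dm=q$, supported within $2M^{3\ell/4}+1$ of $x_\sigma$, such that

$$
\|m\|_1\le CM^{3\ell/2}\|q\|_1. \tag{12}
$$

To see this, take the box of vertices within $M^{3\ell/4}$ of $x_\sigma$. If it meets two opposite faces of $\Lambda$, take all of $\Lambda$ instead. The cochains on cells with a vertex in this box form a tensor product of four one-dimensional complexes. The cohomology of a factor lies in degree 1, vanishes, or lies in degree 0, according as its interval meets zero, one or two ends. So the product has none in degree 3. Partial sums in one direction after another give $m$ and (12).

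Define a polynomial $Q_R$ of degree $2R-2$, with $Q_R(0)=1$, by

$$
Q_R(16\sin^2\phi)=\Big(\frac{\sin R\phi}{R\sin\phi}\Big)^4.
$$

On 2-forms $0<\Delta\le16$, and the eigenfunctions are products of sines and cosines. They show that the spectral measure at any plaquette gives mass at most $C\lambda^2$ to $[0,\lambda]$. Since $Q_R(\lambda)\le\min(1,16/(R^2\lambda))^2$,

$$
\|Q_R(\Delta)1_p\|\le CR^{-2}. \tag{13}
$$

Let $R_\ell=\lceil M^{4\ell/5}\rceil$, $j=2\pi m+b$, and $\Gamma=(1-Q_{R_\ell}(\Delta))/\Delta$, which is a polynomial in $\Delta$. Put

$$
\psi=\sqrt\beta\,(j-dd^*\Gamma j),\qquad\hat\psi=\psi-\sqrt\beta\,b,\qquad\chi=\sqrt\beta\,Q_{R_\ell}(\Delta)j .
$$

These forms, as well as $d^*\Gamma j$ and $d\Gamma j$, are supported in the ball $B_\sigma$ of radius $3R_\ell$ about $x_\sigma$. Balls of equal level are disjoint, and $B_\sigma$ does not meet the core of any other cluster of equal or higher level. We have

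$$
\psi=\sqrt\beta P^\perp j+P\chi,\qquad\psi-\chi=\sqrt\beta\,d^*d\Gamma j. \tag{14}
$$

In particular, $(y,\psi)=(y,\chi)$ whenever $dy=0$ on $B_\sigma$.

Define the energy $E_\sigma=\frac12\|\psi\|^2-\log z_\sigma$. Lemma 2 and $d\psi=\sqrt\beta(2\pi q+db)$ give

$$
\beta\|b\|^2\le12E_\sigma,\qquad\beta\|q\|^2\le CE_\sigma,\qquad\|\hat\psi\|^2\le28E_\sigma,
$$

and

$$
E_\sigma\ge A\big(\|q\|_1+\|b\|_1/\eta+|O|\big)\ge cA\ell^2. \tag{15}
$$

Here $A$ is as large as we wish when $r$ is small and $\beta_w$ is large. From (12), (13) and $|\sigma|\le\ell^2$,

$$
\|\chi\|^2\le C\ell^2M^{-\ell/5}E_\sigma. \tag{16}
$$

Thus a cluster couples only weakly to a closed field, compared with its own energy.

**Step 4: Overlap of the fields.** Let $\mathcal S$ be any compatible family. We claim that

$$
\sum_{\sigma\in\mathcal S}\frac{(|\chi_\sigma|,x)^2}{E_\sigma}\le\delta^2\|x\|^2,\qquad\sum_{\sigma\in\mathcal S}\frac{(|\hat\psi_\sigma|,x)^2}{E_\sigma}\le C\|x\|^2. \tag{17}
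$$

The first bound follows from (16) for large $M$, by summing over levels.

In the second, the forms $b_\sigma$ have disjoint supports, so it suffices to treat $\psi_\sigma$. Let $N_\sigma(p)$ count the balls of lower level that contain $p$. The balls containing $p$ have distinct levels. Therefore

$$
\sum_{\sigma:\,p\in B_\sigma}(1+N_\sigma(p))^{-2}\le2,\qquad (1+N_\sigma(p))^2\le1+3\sum_{\sigma'\text{ lower},\ p\in B_{\sigma'}}\ell(\sigma').
$$

By Cauchy–Schwarz, it is enough to prove $\sum_p\psi_\sigma(p)^2(1+N_\sigma(p))^2\le CE_\sigma$.

We split $\psi_\sigma$ as in (14). For the part $P\chi$, use $1+N_\sigma\le\ell$ and (16). The part $\psi^0=\sqrt\beta P^\perp j$ satisfies $\Delta\psi^0=\sqrt\beta\,d^*dj$, so it is harmonic away from the core. Let $\sigma'$ have level $\ell'<\ell$, and take $R=\lfloor M^{\ell'}/10\rfloor$. Then $\psi^0=Q_R(\Delta)\psi^0$ on $B_{\sigma'}$, and (13) gives

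$$
\sum_{p\in B_{\sigma'}}\psi^0(p)^2\le CM^{-4\ell'/5}\sum_{\operatorname{dist}(p,x_{\sigma'})\le M^{\ell'}/4}\psi^0(p)^2 .
$$

For fixed $\ell'$ the balls on the right are disjoint. Multiplying by $\ell'$ and summing gives at most $C\|\psi^0\|^2\le CE_\sigma$. This proves (17).

**Step 5: Empty clusters.** We now give each cluster a third state, $t_\sigma=0$. In this state it carries no defect, keeps its compatibility constraints, and has weight $e^{-E_\sigma/4}$. To compensate, put

$$
\Xi(\mathcal S)=\sum_{\mathcal S':\ \mathcal S\sqcup\mathcal S'\text{ compatible}}\ \prod_{\sigma\in\mathcal S'}\big(-e^{-E_\sigma/4}\big).
$$

Then (9) equals $\sum_{\mathcal S}\Xi(\mathcal S)$ times the sum over $t\in\{0,\pm1\}^{\mathcal S}$. Indeed, an empty cluster in $\mathcal S$ cancels against the same cluster in $\mathcal S'$.

A core of size $s$ contains at most $14s$ links, plaquettes and cubes, and at least $s/8$ of them carry a defect. By (15), the sum of $e^{-E_\sigma/4}$ over clusters with this core is at most $(Ce^{-A/32})^s$. With the count in Step 2,

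$$
\sum_{\sigma'\not\sim\sigma}e^{-E_{\sigma'}/4}e^{|\sigma'|}\le|\sigma|\sum_{s\ge1}\big(2M^{51\sqrt s}+1\big)^4\big(CM^{1020}e^{-A/32}\big)^s\le|\sigma|
$$

for large $A$. By [19], $\Xi(\mathcal S)$ does not vanish as its weights are scaled up from zero. Hence $\Xi(\mathcal S)\ge0$, and it remains to treat one fixed family $\mathcal S$.

**Step 6: Summing over the states.** Order the clusters $\sigma_1,\sigma_2,\dots$ by nondecreasing level. Make the change of variables $F=y/\sqrt\beta-\sum_it_i\,dd^*\Gamma_ij_i$, and put

$$
y^{(i)}=y+\sum_{l>i}t_l\psi_l,\qquad\hat y^{(i)}=y+\sum_{l>i}t_l\hat\psi_l .
$$

By periodicity of $v$ and $W_X$, the integrand becomes

$$
\exp\Big(-\tfrac12\|y^{(0)}\|^2+\sum_pv\big(\hat y^{(0)}_p/\sqrt\beta\big)\Big)\prod_{t_i=0}e^{-E_i/4}\prod_{t_i\neq0}z_i\,e^{W_i(\hat y^{(i-1)},\xi)},
$$

where $W_i=\sum_{X\subset O_i}W_X$. The earlier clusters drop out of $W_i$ because their link fields $d^*\Gamma_lj_l$ vanish on $O_i$.

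We sum over $t_1,t_2,\dots$ in turn, and prove the following by induction. After $i$ sums, and apart from the factors in the two products with index $l>i$, the integrand is a sum of $2^i$ terms

$$
\exp\big(-\tfrac12\|y^{(i)}\|^2+G(\hat y^{(i)},\xi)\big).
$$

Each $G$ is a sum of even functions, which we call *blocks*. Each block has a constant nonnegative matrix that bounds its Hessian entry by entry. The sum $D_i$ of these matrices satisfies $\|D_i\|\le5\delta$.

Initially the blocks are the functions $v(y_p/\sqrt\beta)$, and $D_0$ is $\delta$ times the identity on plaquettes.

*The three weights.* Consider $\sigma=\sigma_i$ and drop its index. Let $G'$ be the sum of the blocks that depend on a plaquette of $B_\sigma$, and let $D'$ be the sum of their matrices. The later cores avoid $B_\sigma$, so $(y^{(i)},\psi)=(\hat y^{(i)},\chi)$ by (14). With $x=(\hat y^{(i)},\xi)$, the three states of $\sigma$ contribute

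$$
w_0=e^{-E/4+G'(x)},\qquad w_\pm=e^{-E\mp(\chi,x)+G'(x\pm\hat\psi)+W(x\pm\hat\psi)}.
$$

Write $\log(w_\pm/w_0)=V\pm U$. Then $V$ is even in $x$ and $U$ is odd. By the induction hypothesis and (10),

$$
V\le-\tfrac34E+\tfrac52\delta\|\hat\psi\|^2+\delta|O|\le-\tfrac12E. \tag{18}
$$

The gradients of $U$ and $V$ are bounded entry by entry by

$$
\nu_\sigma=|\chi|+D'|\hat\psi|+\sum_{X\subset O}\mu_X1_X. \tag{19}
$$

*The splitting.* The function $\log\cosh U$ has a sharp corner on the scale $E$. We round it off by borrowing weight from the empty state. With $T=E/4$, let

$$
H(U)=|U|\quad(|U|\ge T),\qquad H(U)=\frac T8\Big(3+\frac{6U^2}{T^2}-\frac{U^4}{T^4}\Big)\quad(|U|\le T).
$$

This function is even and $C^2$, with $|H'|\le1$ and $0\le H''\le6/E$. The difference $2\cosh U-e^{H(U)}$ and its first two derivatives are bounded by $Ce^{E/4}$. We have the exact identity

$$
w_0+w_++w_-=w_0\,e^{V+H(U)}+w_0\Big[1+e^V\big(2\cosh U-e^{H(U)}\big)\Big]. \tag{20}
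$$

Both terms are even, and both are positive by (18). The logarithm of either term is a new block, which replaces $G'$.

For the first term, the Hessian of the logarithm is

$$
\frac{1+H'}2\operatorname{Hess}\log w_++\frac{1-H'}2\operatorname{Hess}\log w_-+H''\,\nabla U\otimes\nabla U .
$$

For the second, the logarithm of the bracket has first and second derivatives in $(U,V)$ bounded by $Ce^{-E/4}$. In both cases the Hessian of the new block is bounded entry by entry by

$$
\big(1+Ce^{-E/4}\big)D'+\sum_{X\subset O}\mu_X1_X\otimes1_X+\frac CE\,\nu_\sigma\otimes\nu_\sigma. \tag{21}
$$

*Closing the induction.* A block created at level $\ell$ depends only on variables within $4R_\ell$ of $x_\sigma$. This follows inductively, because blocks of lower level have diameter at most $R_\ell$. Such a block is therefore not touched by another cluster of level $\ell$.

Consequently each contribution to $D_i$ acquires a factor $1+Ce^{-E/4}$ at most once per level. By (15) the product of these factors is at most 2. So, entry by entry,

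$$
D_i\le2\Big(D_0+D_W+C\sum_{l\le i}\nu_l\otimes\nu_l/E_l\Big).
$$

Consider the matrix with columns $\nu_l/\sqrt{E_l}$, $l\le i$. We bound the three terms of (19) separately.

- The first contributes norm at most $\delta$, by (17).
- In the second, each $D'$ is at most $D_{i-1}$ entry by entry. By (17) it contributes at most $C\|D_{i-1}\|\le5C\delta$.
- The third contributes at most $\delta$, by Cauchy–Schwarz, (10) and $|O|\le E$.

Hence $\|D_i\|\le4\delta+C\delta^2\le5\delta$ for small $\delta$, which closes the induction. The label $\omega$ consists of $\mathcal S$ and the choices made in (20). This proves Proposition 3. ∎

For $\beta\le\beta_s$ no decomposition is needed. The ordinary strong-coupling expansion, in the plaquette factors and in $K-1$, shows that $\log Z_\beta$ is even with Hessian at most $C(\beta_s+r)\le5\delta$.

### 4.4 The stack: proof of Theorem 1

**(a)** We lift each angle $\xi$ to the real line, with the weight $e^{-\mathcal U(\xi)}$, where

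$$
\mathcal U(\xi)=\frac{\xi^2}{32}+\log\sum_{j\in\mathbb Z}e^{-(\xi+2\pi j)^2/32}.
$$

This leaves the averages of periodic functions unchanged. Poisson summation gives $\mathcal U''\ge1/20$.

Insert Proposition 3 into (5). The law of the $\xi$'s becomes a marginal of a positive mixture of measures $e^{-\mathcal V_\omega}$ in the variables $(y_n,\xi_n)$. Each $\mathcal V_\omega$ is even, and by (6),

$$
\operatorname{Hess}\mathcal V_\omega\ge\tfrac1{20}-5\delta-C(\kappa_*/r^2)^4\ge c_0:=\tfrac1{40}. \tag{22}
$$

Let $x$ be the variables of the layers in $I$, and $x'$ the others. They interact only through the slabs leaving $I$, and different slabs involve different variables. Thus $\|\partial_x\partial_{x'}\mathcal V_\omega\|\le\epsilon$, where $\epsilon$ is $Cr^{-8}$ times the largest $\kappa_n^4$ among these slabs.

Fix $\omega$. For bounded $g(x')$ put $\bar g(x)=\langle g\mid x\rangle_\omega$. For a unit vector $e$,

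$$
e\cdot\nabla\bar g=-\operatorname{Cov}_\omega(g,\,e\cdot\partial_x\mathcal V_\omega\mid x).
$$

The Brascamp–Lieb inequality for the conditional measure gives $\|\nabla\bar g\|^2\le(\epsilon^2/c_0)\operatorname{Var}_\omega(g\mid x)$. The same inequality for the marginal gives $\operatorname{Var}_\omega\bar g\le(\epsilon/c_0)^2\operatorname{Var}_\omega g$. By density,

$$
|\operatorname{Cov}_\omega(f,g)|\le(\epsilon/c_0)\sqrt{\operatorname{Var}_\omega f\,\operatorname{Var}_\omega g} \tag{23}
$$

for all square-integrable $f(x)$ and $g(x')$.

Now let $f,g$ be odd observables of the model (3), living on $I$ and on its complement. Replace them by their conditional expectations, first given all the $\theta$'s and then given all the $\xi$'s. By conditional independence, this preserves $\langle fg\rangle$ and gives odd functions of $x$ and of $x'$. It does not increase the norms.

These functions have mean zero for every $\omega$. Averaging (23) over $\omega$ and using Cauchy–Schwarz gives $|\langle fg\rangle|\le(\epsilon/c_0)\|f\|_2\|g\|_2$, which is (a).

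**(b)** Put $g_{n'}=g$. For $j<n'$, let $g_j$ be the conditional expectation of $g$ given the layers $\le j$. It is odd, and by the Markov property it depends only on $\theta_j$. By (a),

$$
\|g_j\|_2^2=\langle g_jg_{j+1}\rangle\le C_*\kappa_j^4\,\|g_j\|_2\,\|g_{j+1}\|_2 .
$$

Iterate, and use $\langle fg\rangle=\langle fg_n\rangle$. On a circle, condition in the same way on the successive neighbourhoods of the layers on which $f$ lives.

**(c)** Write $\theta=\theta_n$, $\theta'=\theta_{n+1}$ and $\kappa=\kappa_n$. The joint density of $\theta,\theta'$ has the form $\Omega(\theta)e^{\mathcal W(\theta-\theta')}\Omega'(\theta')$, where $\mathcal W$ comes from slab $n$. Lemma 1 gives

$$
\mathcal W=\text{const}+\frac{\kappa^4}8\sum_p\cos(d\theta-d\theta')_p+\cdots,
$$

where the omitted terms have first and second link derivatives $O(\kappa^5)$.

Fix an interior link $e$, and let $\partial,\partial'$ be the derivatives in $\theta_e,\theta'_e$. The observables $f=\partial\log\Omega$ and $g=\partial'\log\Omega'$ are odd. Two integrations by parts give

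$$
\langle fg\rangle=-\big\langle\partial^2\mathcal W+(\partial\mathcal W)^2\big\rangle=\frac{\kappa^4}8\sum_{p\ni e}\langle\cos(d\theta-d\theta')_p\rangle+O(\kappa^5).
$$

By Ginibre's inequality [11], the expectation of such a cosine is nondecreasing in every plaquette coupling. Keeping only the two copies of $p$, we find that it is at least $(I_1/I_0)(\beta_n)\,(I_1/I_0)(\beta_{n+1})\ge\frac12$. So $\langle fg\rangle\ge c\kappa^4$.

Finally, $\langle f^2\rangle=-\langle\partial f+f\,\partial\mathcal W\rangle$. Here $\partial f\ge-6\beta_n-1$ and $|\partial\mathcal W|\le1$, so $\langle f^2\rangle\le7\beta_n$. Likewise $\langle g^2\rangle\le7\beta_{n+1}$. This proves (c). ∎

### 4.5 The photon: proof of Theorem 2

Let $\|h\|=1$ and $\beta=\beta_n$, and twist layer $n$ by $sh/\sqrt\beta$. We repeat Step 6 with $x=(\hat y^{(i)}+sh,\xi,s)$. All blocks are even in $x$, and only two things change.

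1. $W_X$ is evaluated at the first component of $x$ minus $sh$. So $1_X$ acquires the $s$-component $(1_X,|h|)$. This at most doubles $\|D_W\|$, which we absorb in the choice of $r$.
2. The linear term $(\chi,x)$ acquires the extra piece $s\,(h,\psi-\chi)$. This leaves (18) unchanged and adds $|(h,\psi-\chi)|$ to the $s$-component of $\nu_\sigma$.

Put

$$
\vartheta^2=\sum_{\sigma\in\mathcal S}\frac{(h,\psi_\sigma-\chi_\sigma)^2}{E_\sigma},
$$

and measure $s$ in units of $\min(1,\delta/\vartheta)$. The new row of the matrix $(\nu_l/\sqrt{E_l})$ then has norm at most $\delta$, and the induction closes as before.

Shift $y$ by $-sPh$. The partition function $Z_\omega(s)$ of one component of the whole stack is now $e^{-s^2\|P^\perp h\|^2/2}$ times an integral in which $s$ enters only through $G_\omega$. The bound on $\operatorname{Hess}G_\omega$, together with (22) and Brascamp–Lieb, gives

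$$
\big|\partial_s^2\log Z_\omega+\|P^\perp h\|^2\big|\le C\delta\,(1+\vartheta^2/\delta^2). \tag{24}
$$

Each $Z_\omega$ is even in $s$. Hence $\Upsilon_n(h)/\beta$ is the average of $-\partial_s^2\log Z_\omega(0)$ over $\omega$, with weights that do not depend on $h$.

It remains to average $\vartheta^2$ over translates. Young's inequality gives

$$
\sum_x(h_x,\psi-\chi)^2\le CE_\sigma\min\big(R_\ell^4,\|h\|_1^2\big).
$$

If $M^\ell\le L$, there are at most $16L^4M^{-4\ell}$ clusters of level $\ell$. At most one cluster has $M^\ell>L$. Therefore, for every $\mathcal S$ and for large $M$ and $L$,

$$
\operatorname{Av}\vartheta^2\le C\sum_{\ell\ge1} M^{-4\ell/5}+C\|h\|_1^2L^{-4}\le\delta^2 .
$$

By (24), $\operatorname{Av}\big|\Upsilon_n(h_x)/\beta-\|P^\perp h_x\|^2\big|\le C\delta$. Ginibre's inequality gives $\langle\cos(d\theta_n)_p\rangle\ge(I_1/I_0)(\beta)\ge1-\delta$. Now (7) proves the theorem, for $\delta$ small enough. ∎

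### 4.6 The clockwork profile and the transverse spectrum

The couplings (1) satisfy (4) when $a_T\ge\beta_wg_5^2$ and $a_s$ is small. Every layer then carries a massless photon. By (8), the normalized mixing of the photons on the two boundary branes, $N$ slabs apart, is at most

$$
\left[C_*\Big(\frac{a_s^2}{a_Tg_5^2}\Big)^4\right]^N\prod_{n=0}^{N-1}(1+\gamma kx_{T,n})^8 .
$$

The profile (2) is covered when $\beta_T\le\kappa_*$ and no $\beta_n$ falls between $\beta_s$ and $\beta_w$. An example is a single Coulomb layer at $|n|=N$, obtained with $\gamma$ slightly above $-1/N$ and $\beta_TN^2\le\beta_s$.

Finally, take constant couplings $\beta\ge\beta_w$ and $0<\beta_T\le\kappa_*$. The transfer matrix along the fifth direction is positive and compact. Let $\lambda_0$ be its largest eigenvalue and $\lambda_{\rm odd}$ its largest odd eigenvalue. At the middle slab of a long stack, $\rho$ tends to $\lambda_{\rm odd}/\lambda_0$. Parts (a) and (c) of Theorem 1 then give, for every $L\ge2$,

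$$
4\log\frac1{\beta_T}-C'\ \le\ \log\frac{\lambda_0}{\lambda_{\rm odd}}\ \le\ 4\log\frac1{\beta_T}+\log\beta+C',
$$

with an absolute constant $C'$. The photon sector is thus gapped across the layers and gapless along them.

## 5 Conclusions

We have proved that the gauge field is exponentially localized in the layer phase of the five-dimensional compact $U(1)$ theory. The couplings may vary from layer to layer, as the linear dilaton background requires. Each weakly coupled layer carries a massless photon, and correlations of odd observables fall by a factor of order $\beta_T^4$ per slab.

This also sharpens the picture of decoupled layers proposed in [9]. Adjacent Coulomb layers remain correlated at order $\beta_T^4$, while the mixing between distant layers is exponentially small. That is the pattern of couplings characteristic of a clockwork.

The result has three limitations. The constants have not been evaluated, and we make no claim at the particular couplings simulated in [9]. Layers at intermediate coupling, including the region of the four-dimensional transition, are excluded. Connected correlations of even observables are not bounded here, since they depend on the weights of the mixture.
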